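\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\Diff}{\mathrm{Diff}(S^2)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\Large\bf Diffeomorphisms of the Celestial Sphere\\[4pt]
and the Particle Spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Schwarz argued that celestial holography cannot have Diff($S^2$) symmetry,
because a natural realization of this symmetry conserves helicity. This note
proves a stronger obstruction that needs no ansatz for the generators and no
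invariant vacuum. Suppose that a single non-conformal diffeomorphism acts
unitarily on the supertranslations in a separable Hilbert space. Then the mass
spectrum is absolutely continuous away from zero, so there are no massive
particles. If the energy is positive, there are no soft charges. An S-matrix
with this symmetry scatters only forward, whether or not it conserves helicity.
If the whole diffeomorphism group is represented, every nonzero helicity
belongs to an infinite tower.
\end{abstract}

\section{Introduction}

A massless particle in four dimensions has momentum $\omega(1,\n)$, where the
unit vector $\n$ is a point of the celestial sphere. The Lorentz group acts on
this sphere as the M\"obius group $\Mob$. This is a six-dimensional subgroup of
the group $\Diff$ of smooth orientation-preserving diffeomorphisms.

Translations can also be described on the sphere. A {\em supertranslation} is a
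smooth real function $f(\n)$ that transforms as a density of weight $-1/2$.
Under a diffeomorphism $\varphi$ with area Jacobian $j_\varphi$, or a vector
field $X$, the rules are
\be \label{density}
\varphi^* f = j_\varphi^{-1/2}\, f\circ\varphi , \qquad
\cL_X f = X^a\pa_a f - \tfrac12 (\mathrm{div}\, X) f .
\ee
We write $\varphi\cdot f=(\varphi^{-1})^*f$. The ordinary translations are
spanned by $1$ and the three components of $\n$. If $\hat P(f)$ is the
generator of $f$, the energy, momentum and squared mass are
\be
H=\hat P(1),\qquad \mathbf p=\hat P(\n),\qquad M^2=H^2-\mathbf p^2 .
\ee
A joint eigenvalue of the $\hat P(f)$ is a distribution $P$ on the sphere,
called a {\em supermomentum}. For the particle above it is $\omega\delta_\n$.
In gravity $\hat P$ also has a soft part, which measures memory and vanishes on
the ordinary translations.

Supertranslations and Lorentz transformations make up the BMS group
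\cite{BMS}. Its unitary representations were studied by McCarthy
\cite{McCarthy}, and they have recently been applied to infrared physics
\cite{BDH,PS}. Two enlargements of the Lorentz factor have been prominent in
celestial holography \cite{Strominger}. One uses meromorphic vector fields
\cite{BT}. The other, motivated by the subleading soft graviton theorem, uses
all of $\Diff$ and is called the generalized BMS group \cite{CL,CFR}.

Schwarz \cite{Schwarz} objected to the second enlargement. He let
diffeomorphisms act linearly and locally on each conformal operator, and found
that their algebra closes only after a local spin operator is added. The
symmetry then implies conservation of helicity, which graviton interactions
violate. The same extension appears in the algebra of flux operators at null
infinity \cite{LL}. This argument leaves several possibilities open. The
generators might be nonlocal, as in a recent treatment of the mixed-helicity
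bracket \cite{Pranzetti}. They might mix species, or contain soft terms that
move the vacuum. Only a subgroup of $\Diff$ might be a symmetry. Finally,
theories that conserve helicity are not constrained.

Some related facts are known. The generalized BMS algebra has no preferred
translation subalgebra \cite{FPS}, and the invariants of its massive classical
orbits were found in \cite{FMP}. The massless scalar does carry a unitary
representation of the generalized BMS group \cite{BO}. On a horizon, the
standard action of a generic diffeomorphism on the graviton field is not
unitarily implementable in Fock space \cite{KKS}. These statements concern the
classical algebra or a particular realization of it.

Here we prove results that hold for every unitary realization on a separable
Hilbert space. We use only the fact that diffeomorphisms transform
supertranslations according to (\ref{density}). We will find that one
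non-conformal diffeomorphism is already incompatible with massive particles,
with memory, and with scattering through any nonzero angle. We will also find
that no choice of generators represents the whole group, without an extension,
on finitely many helicities unless they all vanish. The results are in the
spirit of the theorems of O'Raifeartaigh and of Coleman and Mandula \cite{OCM}.
Those theorems do not apply here, since the algebra is infinite dimensional and
the symmetry may act nonlinearly on the particles.

\section{The diffeomorphism group and the spectrum}

The argument turns on the fact that diffeomorphisms change the mass of every
supermomentum other than $\omega\delta_\n$, while a separable Hilbert space has
room for only countably many mass eigenvalues. Let us first state the
assumptions. Spaces of smooth objects carry the $C^\infty$ topology.

Let $\cH$ be a separable Hilbert space with a strongly continuous unitary
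representation $T(f)=e^{i\hat P(f)}$ of the supertranslations. We say that
$\varphi\in\Diff$ is {\em implemented} if there is a unitary operator
$U_\varphi$ such that
\be \label{impl}
U_\varphi\, T(f)\, U_\varphi^{-1}=T(\varphi\cdot f)\qquad\text{for all } f .
\ee
The implemented diffeomorphisms form a group $\Gamma$. We assume that $\Gamma$
contains $\Mob$, as it does in any representation of the BMS group. The
operators $U_\varphi$ need not be local, preserve particle number, fix a
vacuum, or depend continuously on $\varphi$. They also need not obey a group
law, so any extension of the commutator of two diffeomorphisms is allowed.

The generators of \cite{Schwarz} are a special case. A conformal operator of
spin $s$ has $h,\bar h=\frac12(\Delta\pm s)$, and $\Delta=-\omega\pa_\omega$ in
the energy basis. When its transformation rule is smeared with a smooth vector
field, it becomes
\be
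D_X=X^a\pa_a-\tfrac12(\pa_aX^a)\,\omega\pa_\omega
+\tfrac s2\,(\pa_z X^z-\pa_{\bar z}X^{\bar z}) .
\ee
This generates a unitary flow for the measure $\omega\,d\omega\,d^2z$. On a
single particle $\hat P(f)$ is multiplication by $\omega f$, and
$[D_X,\omega f]=\omega\,\cL_Xf$. The spin term drops out, and (\ref{impl})
follows.

The first step is to show that nothing of interest lies between $\Mob$ and
$\Diff$. The following lemma is an analog of Ogievetsky's theorem that the
affine and conformal algebras generate all polynomial vector fields
\cite{Ogievetsky}. Groups that contain $\Mob$ have also been studied in
\cite{Tal}.

\begin{lemma} \label{dense}
Let $\Gamma$ be any subgroup of $\Diff$ that properly contains $\Mob$.
\begin{enumerate}
\item[(i)] The vector fields whose flows lie in $\Gamma$ span a dense subspace
of the smooth vector fields.
\item[(ii)] $\Gamma$ is dense in $\Diff$.
\item[(iii)] A closed $\Gamma$-invariant convex cone of supertranslations that
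contains $1$ contains every $f\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V$ be the closed real span in question. It is invariant under $\Mob$.
Take $\varphi\in\Gamma$ outside $\Mob$. For each conformal vector field $Y$,
both $Y$ and $\varphi_*Y$ lie in $V$. If every $\varphi_*Y$ were conformal, the
pullback by $\varphi$ of the round conformal structure would be invariant under
all rotations. It would then be round, and $\varphi$ would be M\"obius. So $V$
contains a non-conformal field $X$.

Suppose that a nonzero continuous functional $\xi$ vanishes on $V$. After
convolution with a suitable smooth function on $SO(3)$, we may assume that
$\xi$ is smooth. Then $\xi$ also vanishes on the closure $\overline V$ of $V$
in the uniform norm of the round metric. The space $\overline V$ is again
invariant under $\Mob$.

We describe a real vector field by its component $X^z$ in a stereographic
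coordinate, so that its pointwise norm is $2|X^z|/(1+|z|^2)$. Choose the origin
at a point where $c=\pa_{\bar z}X^z\neq0$. After subtracting a conformal field
we have $X^z=c\bar z+O(|z|^2)$ at the origin. Smoothness at infinity gives
$X^z=O(|z|^2)$ there as well. Hence $|X^z-c\bar z|\leq C|z|^2$ on the whole
plane, and
\be
|t^{-1}X^z(tz)-c\bar z|\leq Ct|z|^2 .
\ee
Letting $t\to0$ shows that the field $c\bar z$ lies in $\overline V$. Rotations
multiply $c$ by $e^{2i\theta}$, so this holds for every $c\in\C$. The M\"obius
map $w=a+1/z$ then shows that $\overline V$ contains all the fields
\be
X^w=c\,\frac{(w-a)^2}{\bar w-\bar a},\qquad a,c\in\C .
\ee
These are the fields that appear in the subleading soft theorem \cite{CL}.
Write $\xi(X)=\mathrm{Re}\int\xi(w)X^w\,d^2w$, where $\xi(w)=O(|w|^{-6})$. We
have shown that the convolution of $\xi(w)$ with $w^2/\bar w$ vanishes. Since
$\pa_w^3(w^2/\bar w)=2\pi\delta^2(w)$, it follows that $\xi=0$. This
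contradiction and the Hahn--Banach theorem prove (i).

(ii) The set of vector fields whose flows lie in the closure of $\Gamma$ is
closed. It is a vector space by the Trotter formula
$e^{X+Y}=\lim_k(e^{X/k}e^{Y/k})^k$, which holds in the diffeomorphism group of
a compact manifold \cite{NS}. By (i) it contains every vector field. The flows
of all vector fields generate a nontrivial normal subgroup of $\Diff$. This
subgroup is all of $\Diff$, because $\Diff$ is connected and simple \cite{ST}.

(iii) By (ii) the cone is invariant under $\Diff$. Moser's theorem \cite{Moser}
says that two positive area forms of equal total area are related by a
diffeomorphism. Applied to $f^{-2}d\Omega$, it shows that every $f>0$ is a
positive multiple of some $\varphi^*1$. Taking limits gives every $f\geq0$.
\end{proof}

The second step is to find the supermomenta whose mass cannot be changed. Let
$B(\n,\n')$ be a smooth function that transforms as a supertranslation in each
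argument, and define
\be
Q_B(P)=(P\otimes P)(B).
\ee
On such functions $\cL_X$ is the sum of two terms, one for each argument. The
squared mass of $P$ is $Q_K(P)$, where $K=1-\n\cdot\n'$. Let
\be
\cC=\{\omega\delta_\n:\ \omega\in\R,\ \n\in S^2\}.
\ee
Note that $Q_K=0$ on $\cC$.

\begin{lemma} \label{rigid}
Let $W$ be the span of the functions $\cL_{X_1}\cdots\cL_{X_r}K$, with
$r\geq1$ and arbitrary smooth $X_i$. If $P$ is a real distribution and
$Q_B(P)=0$ for all $B\in W$, then $P\in\cC$.
\end{lemma}

\begin{proof}
We use a stereographic coordinate $z=x+iy$ and refer densities to the flat area
form. Then $\mathrm{div}\,X=\pa_aX^a$ and $K=\frac12|z-z'|^2$.

We first show that $P$ is supported at no more than one point. Put
$\ell(g)=\cL_{g\pa_x}=g\pa_x-\frac12 g_x$. For functions $a(x)$ and $b(x)$ one
has the operator identities
\be
\ell(ag)=\ell(g)\circ a-\tfrac32\,g a',\qquad
\ell(bh)=b\,\ell(h)-\tfrac12\,h b' .
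\ee
Multiply them and sum over the pairs $(a,b)=(x^2,1),\,(-2x,x),\,(1,x^2)$. The
sums of $ab$, $a'b$ and $ab'$ vanish, and the sum of $a'b'$ is $-2$. Therefore
\be \label{mult}
\ell(x^2g)\,\ell(h)-2\,\ell(xg)\,\ell(xh)+\ell(g)\,\ell(x^2h)=-\tfrac32\,gh .
\ee
(Differences of this type are used in \cite{BF}.) Thus multiplication by any
smooth function compactly supported in a disk is a sum of products
$\cL_{X_1}\cL_{X_2}$, with $X_1$ and $X_2$ supported in that disk.

Suppose that the support of $P$ meets two disks $D_1$ and $D_2$ with disjoint
closures. Take $X_1,X_2$ supported in $D_1$ and $Y_1,Y_2$ supported in $D_2$.
In the expansion of $\cL_{X_1}\cL_{X_2}\cL_{Y_1}\cL_{Y_2}K$, a term vanishes if
an $X$ and a $Y$ act on the same argument. Two terms survive, and they
contribute equally to $Q$. Equation (\ref{mult}) then gives
\be
(P\otimes P)\big(g_1(z)\,g_2(z')\,K\big)=0
\qquad\text{for all } g_i\in C_c^\infty(D_i).
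\ee
Since $K$ has no zeros on $D_1\times D_2$, the distribution $P\otimes P$
vanishes there. This contradicts the choice of the disks.

We may now assume that $P$ is a finite sum of derivatives of $\delta^2(z)$.
Only germs at the origin matter, so we can use polynomial vector fields that
are cut off far away. For $X=x\pa_x-y\pa_y$,
\be
(\cL_X^2+2\cL_X)K=4(x-x')^2 .
\ee
The field $x^ky\,\pa_y$ acts on functions of $x$ and $x'$ alone as
multiplication by $-\frac12(x^k+x'^k)$. Since
$2xx'=(x+x')^2-(x^2+x'^2)$, the space $W$ contains the germ of
$(x-x')^2(xx')^k$ for every $k\geq0$. In terms of the moments $m_k=P(x^k)$,
this says that
\be
m_{k+2}\,m_k=m_{k+1}^2,\qquad k\geq0 .
\ee
The moments vanish for large $k$. By downward induction they vanish for all
$k\geq1$. The direction of the $x$ axis was arbitrary, and powers of linear
forms span the homogeneous polynomials. So $P$ annihilates every polynomial
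without a constant term, and it is a multiple of $\delta^2(z)$.
\end{proof}

To pass to the quantum theory we use the spectral theorem for nuclear spaces
\cite{GV}. It gives a unique projection-valued measure $E$ on the real
distributions, with the $\sigma$-algebra generated by the maps $P\mapsto P(f)$,
such that
\be
T(f)=\int e^{iP(f)}\,dE(P).
\ee
Because $\cH$ is separable, there is a probability measure $\mu$ with the same
null sets as $E$. Define $(\varphi\cdot P)(f)=P(\varphi^*f)$. Uniqueness of $E$
and (\ref{impl}) imply
\be \label{cov}
U_\varphi E(A)U_\varphi^{-1}=E(\varphi\cdot A).
\ee
Hence every $\varphi\in\Gamma$ preserves the null sets of $\mu$. Each $Q_B$ is
measurable, as one sees by expanding $B$ in spherical harmonics. The set $\cC$
is measurable too, since it is defined by the equations
$P(1)P(fg)=P(f)P(g)$ for $f,g$ in a countable dense set.

\begin{theorem} \label{main}
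Suppose that one diffeomorphism outside $\Mob$ is implemented.
\begin{enumerate}
\item[(a)] The spectrum of $M^2$ is absolutely continuous on
$\R\setminus\{0\}$. In particular, $M^2$ has no nonzero eigenvalue.
\item[(b)] The kernel of $M^2$ is $E(\cC)\cH$. That is, the only supermomenta
that occur in states of zero mass are of the form $\omega\delta_\n$.
\item[(c)] If $H\geq0$, then $|\hat P(f)|\leq\|f\|_\infty H$ for every $f$.
\item[(d)] Suppose that a bounded operator commutes with the translations, with
a $U_\Lambda$ for each $\Lambda\in\Mob$, and with $U_\varphi$ for one
$\varphi\notin\Mob$. Then it commutes with every $T(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a vector field whose flow $\varphi_t$ lies in $\Gamma$, and let
$Z\subset\R$ be a Borel set of Lebesgue measure zero. We claim that, for any
$B$,
\be \label{null}
\mu(A)=0,\qquad\text{where}\quad
A=\{P:\ Q_B(P)\in Z,\ \ Q_{\cL_XB}(P)\neq0\}.
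\ee
For fixed $P$, the function $u(t)=Q_B(\varphi_t\cdot P)$ is smooth, with
derivative $Q_{\cL_XB}(\varphi_t\cdot P)$. It is a local diffeomorphism
wherever $u'\neq0$. So the set of $t$ for which $\varphi_t\cdot P\in A$ has
Lebesgue measure zero. Both $u$ and $u'$ are continuous in $t$ and measurable
in $P$, hence jointly measurable. Fubini's theorem gives
$\int\mu(\varphi_{-t}\cdot A)\,dt=0$. Thus $\varphi_{-t}\cdot A$ is null for
some $t$, and (\ref{null}) follows from (\ref{cov}).

By Lemma \ref{dense}(i) we can choose a countable set $\mathcal X$ of such
vector fields with dense span. Apply (\ref{null}) first with $B=K$. Then apply
it repeatedly with $Z$ replaced by $\{0\}$ and $B$ replaced by the successive
derivatives of $K$. This discards countably many null sets. For almost every
$P$ with $Q_K(P)\in Z$ we obtain
\be
Q_{\cL_{X_1}\cdots\cL_{X_r}K}(P)=0
\qquad\text{for all } r\geq1 \text{ and } X_i\in\mathcal X .
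\ee
The left side is linear and continuous in each $X_i$, so it vanishes for all
vector fields. Lemma \ref{rigid} now gives $P\in\cC$. We have proved that
\be
E(\{Q_K\in Z\})\leq E(\cC)\leq E(\{Q_K=0\}).
\ee
Taking $0\notin Z$ gives (a), and taking $Z=\{0\}$ gives (b).

For (c), consider the set of $f$ such that $P(f)\geq0$ for almost every $P$.
It is a closed convex cone, it is invariant under $\Gamma$ by (\ref{cov}), and
it contains $1$. By Lemma \ref{dense}(iii) it contains $\|f\|_\infty\pm f$ for
every $f$, which is the assertion.

For (d), consider the set of $f$ such that the operator commutes with $T(tf)$
for all $t$. It is a closed linear subspace that contains $1$. It is invariant
under the group generated by $\Mob$ and $\varphi$. By Lemma \ref{dense}(iii) it
contains every $f$.
\end{proof}

So far no group law has been imposed. We now ask what it would take to dispense
with the spin operator of \cite{Schwarz}, so that the diffeomorphisms close
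among themselves. Consider the massless states of positive energy, and let
$N(s)\in\{0,1,\ldots,\infty\}$ be the multiplicity of the eigenvalue $s$ of the
helicity $\mathbf J\cdot\mathbf p/|\mathbf p|$ at fixed momentum.

\begin{theorem} \label{tower}
Suppose that the Lorentz representation on $\cH$ extends to a continuous
unitary representation, possibly projective, of the double cover of $\Diff$,
and that (\ref{impl}) holds. Then
\be
N(s+2)\geq N(s)\quad\text{for } s>0,\qquad
N(s-2)\geq N(s)\quad\text{for } s<0 .
\ee
In particular, if the helicities are bounded, they are all zero.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(b), the states in question form the subspace
$E(\cC_+)\cH$, where $\cC_+$ is the part of $\cC$ with $\omega>0$.
Diffeomorphisms preserve $\cC_+$ and act on it by
\be \label{cone}
(\omega,\n)\ \mapsto\ \big(j_\varphi(\n)^{-1/2}\omega,\ \varphi(\n)\big).
\ee
Consider the subgroup $SL(3,\R)\subset\Diff$ that acts by
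$\n\mapsto g\n/|g\n|$. The Jacobian is $|g\n|^{-3}$, so the vector
$\mathbf v=\omega^{2/3}\n$ transforms linearly, $\mathbf v\mapsto g\mathbf v$.
Thus $SL(3,\R)$ acts transitively on $\cC_+\cong\R^3\setminus\{0\}$. The
stabilizer of $\mathbf e_3$ is $SL(2,\R)\ltimes\R^2$, and the rotations about
$\mathbf e_3$ are the compact subgroup of this $SL(2,\R)$.

The double cover of $SL(3,\R)$ is simply connected and semisimple, so the
projective phases can be removed on it \cite{Bargmann}. This does not change
the representation of $SU(2)$, which has no nontrivial characters. Equation
(\ref{cov}) is now a transitive system of imprimitivity. By Mackey's theorem
\cite{Mackey}, any such system is induced from a unitary representation $\tau$
of the stabilizer. The states are therefore sections of a homogeneous bundle
over $\cC_+$, and helicity acts on the fiber over $\mathbf v$ as the generator
of rotations about $\mathbf v$.

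Every $\mathbf v$ is reached from $\mathbf e_3$ by a matrix
$\mathrm{diag}(r^{-1/2},r^{-1/2},r)$ followed by a rotation, and the diagonal
matrix commutes with rotations about $\mathbf e_3$. So on every fiber the
helicity is unitarily equivalent to the compact generator $\sigma$ of
$SL(2,\R)$ in $\tau$. Hence $N(s)=\dim\ker(\sigma-s)$.

The other two generators of $SL(2,\R)$ can be chosen to satisfy
\be
[\sigma,\kappa_\pm]=\pm2\kappa_\pm,\qquad [\kappa_-,\kappa_+]=\sigma,\qquad
\kappa_+^\dagger=\kappa_-
\ee
on smooth vectors. If $\psi$ is smooth and $\sigma\psi=s\psi$, then
\be
\|\kappa_+\psi\|^2=\|\kappa_-\psi\|^2+s\|\psi\|^2 .
\ee
Smooth vectors are dense in each eigenspace of $\sigma$. For $s>0$ the operator
$\kappa_+$ maps them injectively into the eigenspace $s+2$. For $s<0$ the same
reasoning applies to $\kappa_-$.
\end{proof}

Towers of spins have long been known in nonrelativistic representations of
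diffeomorphism groups, where they also come from a linear little group
\cite{GS}. In the present setting the towers do occur. Assign to each oriented
tangent frame at $\n$, of area $\alpha$, the point
$(\alpha^{-1/2},\n)\in\cC_+$. This makes the frames into a principal $SL(2,\R)$
bundle over $\cC_+$, on which $\Diff$ acts compatibly with (\ref{cone}). Given
a unitary representation $\tau$ of $SL(2,\R)$, take the sections of the
associated bundle that are square integrable for the invariant measure
$\omega\,d\omega\,d\Omega$, and set $T(f)=e^{i\omega f(\n)}$. This is a unitary
representation of the generalized BMS group whose helicities are the weights of
$\tau$. The trivial $\tau$ gives the scalar representation of \cite{BO}. The
discrete series with weights $2,4,6,\ldots$ attains equality in Theorem
\ref{tower} for every $s>0$.

\section{Consequences for Celestial Holography}

Theorem \ref{main} rules out every non-conformal diffeomorphism before any
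dynamics is specified, provided that the space of states contains a massive
particle or memory. To state the second case precisely, we say that the
supermomentum has a {\em soft part} if
$\hat P=\hat P_{\rm hard}+\hat P_{\rm soft}$, where for each $f$:
\begin{itemize}
\item $\hat P_{\rm hard}(f)$, $\hat P_{\rm soft}(f)$ and $H$ have commuting
spectral projections;
\item $|\hat P_{\rm hard}(f)|\leq\|f\|_\infty H$;
\item on every nonzero spectral subspace of $\hat P_{\rm soft}(f)$, the
spectrum of $H$ reaches down to zero.
\end{itemize}
The second condition holds when the hard part is a positive flux of energy. The
third says that memory costs no energy. (Building up a given memory over a time
$L$ radiates an energy of order $1/L$.) The conditions do not require a Fock
representation or a vacuum, and they are designed to include the direct
integrals of memory sectors in \cite{PS}.

\begin{corollary} \label{broken}
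Suppose that $\cH$ contains a particle of nonzero mass, or that the
supermomentum has a nonzero soft part. Then the only implemented
diffeomorphisms are the Lorentz transformations.
\end{corollary}

\begin{proof}
Suppose that $\Gamma\neq\Mob$. A massive particle would contradict Theorem
\ref{main}(a). If there is a soft part, then $H\geq0$, and Theorem
\ref{main}(c) gives $|\hat P_{\rm soft}(f)|\leq2\|f\|_\infty H$. On the
spectral subspace where $|\hat P_{\rm soft}(f)|\geq\epsilon>0$, the energy is
then at least $\epsilon/(2\|f\|_\infty)$. By the third condition this subspace
is zero. Hence $\hat P_{\rm soft}=0$.
\end{proof}

The remaining possibility is a theory of massless particles with no soft
charges. For the free theory, the operators $D_X$ show that the hypothesis of
Theorem \ref{main} can be met. Interactions are excluded, however.

\begin{corollary} \label{forward}
Let $\cH=\cH_{\rm soft}\otimes\mathcal F$ be a product of BMS representations.
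Here translations act trivially on $\cH_{\rm soft}$, and $\mathcal F$ is the
Fock space of countably many species, in which a massless particle has
supermomentum $\omega\delta_\n$. Suppose that a Poincar\'e-invariant S-matrix
commutes with an operator $U_\varphi$ that implements one $\varphi\notin\Mob$.
Then all the particles are massless, and the S-matrix preserves their number
and the set of their momenta.
\end{corollary}

\begin{proof}
The particles are massless by Theorem \ref{main}(a). States with no particles
have zero four-momentum, so by (b) they have $P=0$. Thus supertranslations act
trivially on $\cH_{\rm soft}$. By (d), the S-matrix commutes with every bounded
measurable function of $\sum_i\omega_i\delta_{\n_i}$. Outside a set of measure
zero no two momenta are parallel, and this sum then determines the number of
particles and their momenta.
\end{proof}

The last step is the familiar observation that hard supermomentum is not
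conserved in nontrivial scattering \cite{BDH}. Note that supertranslation
invariance of the S-matrix was not assumed. It follows from Poincar\'e
invariance and the one additional diffeomorphism.

As an example, take the elastic scattering of two massless scalars, or of two
positive-helicity photons in Born--Infeld theory. These processes conserve
helicity, so the criterion of \cite{Schwarz} allows them. In the center-of-mass
frame, let each particle have energy $\omega$, let the beam lie along
$\mathbf e_3$, and choose $f=(\n\cdot\mathbf e_3)^2$. The charge $P(f)$ is
$2\omega$ before the collision and $2\omega\cos^2\theta$ after it. So the
amplitude must vanish unless the particles leave along the beam. Corollary
\ref{forward} contains the helicity-violating graviton processes of
\cite{Schwarz} in the same way, whenever the helicity is violated by changing
the number or the directions of the particles.

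The theorems also restrict the irreducible BMS representations that can be
extended. In such a representation $M^2$ is a constant. By Theorem \ref{main},
a non-conformal diffeomorphism can be implemented only if the supermomenta lie
in $\cC$. This eliminates all the massive representations and all the massless
ones with soft supermomentum \cite{McCarthy,BDH}. Among the remaining
representations with positive energy and definite helicity, Theorem
\ref{tower} leaves only the scalar. A graviton would have to be accompanied by
massless states of helicity $4,6,8,\ldots$. We have not determined whether a
single continuous-spin representation extends.

Separability cannot be dropped from Theorem \ref{main}. Given any BMS
representation, form the direct sum of one copy for each coset
$\varphi\,\Mob$, and let $f$ act on that copy as $T(\varphi^*f)$. Every
diffeomorphism is implemented on this nonseparable space by permuting the
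copies. The cosets label conformal structures on the sphere, so the
construction parallels the phase spaces of \cite{CL,CFR}, in which the sphere
metric varies. Our results do not conflict with the Ward identities found
there. Corollary \ref{broken} shows that, for realistic spectra, different
cosets carry inequivalent representations of the supertranslations. Thus a
non-conformal diffeomorphism must change the sector, and the subgroup that acts
within one sector is exactly the Lorentz group. If the physical translations
are defined to depend on a dynamical sphere metric, the theorems apply
separately at each fixed metric.

We have assumed unitarity and the undeformed relation (\ref{impl}) throughout,
and Theorem \ref{tower} concerns the group rather than a formal algebra of
modes. Meromorphic superrotations are not diffeomorphisms of the sphere, so
they are not covered. It would be interesting to know whether they constrain
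the mass spectrum in a similar way.

\begin{thebibliography}{99}

\bibitem{BMS} H.~Bondi, M.~G.~J.~van der Burg and A.~W.~K.~Metzner,
Proc. Roy. Soc. Lond. A {\bf 269}, 21 (1962);
R.~Sachs, Phys. Rev. {\bf 128}, 2851 (1962).

\bibitem{McCarthy} P.~J.~McCarthy, ``The Bondi--Metzner--Sachs group in the
nuclear topology,'' Proc. Roy. Soc. Lond. A {\bf 343}, 489 (1975).

\bibitem{BDH} X.~Bekaert, L.~Donnay and Y.~Herfray, ``BMS particles,''
arXiv:2412.06002; L.~Donnay and Y.~Herfray, ``Infrared physics of QED and
gravity from representation theory,'' arXiv:2603.06297.

\bibitem{PS} K.~Prabhu and G.~Satishchandran, ``Infrared finite scattering
theory: Scattering states and representations of the BMS group,''
arXiv:2402.00102.

\bibitem{Strominger} A.~Strominger, ``Lectures on the Infrared Structure of
Gravity and Gauge Theory,'' arXiv:1703.05448.

\bibitem{BT} G.~Barnich and C.~Troessaert, ``Symmetries of asymptotically flat
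4 dimensional spacetimes at null infinity revisited,'' arXiv:0909.2617.

\bibitem{CL} M.~Campiglia and A.~Laddha, ``Asymptotic symmetries and subleading
soft graviton theorem,'' arXiv:1408.2228; ``New symmetries for the
Gravitational S-matrix,'' arXiv:1502.02318.

\bibitem{CFR} G.~Comp\`ere, A.~Fiorucci and R.~Ruzziconi, ``Superboost
transitions, refraction memory and super-Lorentz charge algebra,''
arXiv:1810.00377; M.~Campiglia and J.~Peraza, ``Generalized BMS charge
algebra,'' arXiv:2002.06691.

\bibitem{Schwarz} J.~H.~Schwarz, ``Diffeomorphism Symmetry in Two Dimensions
and Celestial Holography,'' arXiv:2208.13304.

\bibitem{LL} W.-B.~Liu and J.~Long, ``Symmetry group at future null infinity
III: Gravitational theory,'' arXiv:2307.01068.

\bibitem{Pranzetti} D.~Pranzetti and D.~G.~Salluce, ``Mixed-helicity bracket of
celestial symmetries,'' arXiv:2604.12854.

\bibitem{FPS} \'E.~\'E.~Flanagan, K.~Prabhu and I.~Shehzad, ``Extensions of the
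asymptotic symmetry algebra of general relativity,'' arXiv:1910.04557.

\bibitem{FMP} L.~Freidel, S.~F.~Moosavian and D.~Pranzetti, ``On the definition
of the spin charge in asymptotically-flat spacetimes,'' arXiv:2403.19547.

\bibitem{BO} X.~Bekaert and B.~Oblak, ``Massless Scalars and Higher-Spin BMS in
Any Dimension,'' arXiv:2209.02253.

\bibitem{KKS} M.~S.~Klinger, J.~Kudler-Flam and G.~Satishchandran,
``Generalized Entropy is von Neumann Entropy II: The complete symmetry group
and edge modes,'' arXiv:2601.07910.

\bibitem{OCM} L.~O'Raifeartaigh, Phys. Rev. Lett. {\bf 14}, 575 (1965);
S.~Coleman and J.~Mandula, Phys. Rev. {\bf 159}, 1251 (1967).

\bibitem{Ogievetsky} V.~I.~Ogievetsky, Lett. Nuovo Cim. {\bf 8}, 988 (1973).

\bibitem{Tal} F.~Kwakkel and F.~A.~Tal, ``Homogeneous Transformation Groups of
the Sphere,'' arXiv:1309.0179; U.~Lakatos and F.~A.~Tal, ``On proper extensions
of the conformal group of sphere diffeomorphisms,'' arXiv:2112.14694.

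\bibitem{NS} K.-H.~Neeb and H.~Salmasian, ``Differentiable vectors and unitary
representations of Fr\'echet--Lie supergroups,'' Math. Z. {\bf 275}, 419
(2013).

\bibitem{ST} S.~Smale, Proc. Amer. Math. Soc. {\bf 10}, 621 (1959);
W.~Thurston, Bull. Amer. Math. Soc. {\bf 80}, 304 (1974).

\bibitem{Moser} J.~Moser, ``On the volume elements on a manifold,''
Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).

\bibitem{BF} Y.~Billig and V.~Futorny, ``Classification of irreducible
representations of Lie algebra of vector fields on a torus,''
J. Reine Angew. Math. {\bf 720}, 199 (2016).

\bibitem{GV} I.~M.~Gel'fand and N.~Ya.~Vilenkin, {\em Generalized Functions},
Vol.~4, Chapter IV (Academic Press, 1964).

\bibitem{Bargmann} V.~Bargmann, ``On unitary ray representations of continuous
groups,'' Ann. Math. {\bf 59}, 1 (1954).

\bibitem{Mackey} G.~W.~Mackey, ``Imprimitivity for representations of locally
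compact groups I,'' Proc. Nat. Acad. Sci. {\bf 35}, 537 (1949).

\bibitem{GS} G.~A.~Goldin and D.~H.~Sharp, ``Particle spin from representations
of the diffeomorphism group,'' Commun. Math. Phys. {\bf 92}, 217 (1983).

\end{thebibliography}

\end{document}
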